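\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\osc}{\mathrm{osc}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Dom}{Dom}

\title[Dorronsoro's theorem via the resolvent]{Harmonic approximation and Dorronsoro's theorem via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E36, 30L99, 28A75}
\keywords{Quantitative differentiation, resolvent, Poincar\'e inequality, RCD spaces.}

\begin{document}

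\begin{abstract}
We give a short proof of Hyde's characterisations of the Sobolev space $N^{1,2}$ on $\RCD(K,N)$ spaces by multiscale harmonic approximation. At a single scale $r$, the mean square distance from $f$ to locally harmonic functions is compared, in both directions, with the error made by a resolvent of the Laplacian. The spectral theorem then sums the scales. Curvature is needed only for the term measuring the oscillation of the gradient. Without that term, the characterisation holds on every complete doubling space with a Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in L^2(\R^n)$, let $\Omega_f(x,r)^2$ be the infimum of $r^{-2}\fint_{B(x,r)}(f-a)^2$ over affine functions $a$. A theorem of Dorronsoro \cite{Dor} says that $f\in W^{1,2}(\R^n)$ exactly when $\Omega_f^2$ is integrable against $dx\,dr/r$, and that the integral is then comparable to $\int|\nabla f|^2$. It is a quantitative form of Rademacher's theorem.

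A metric measure space has no affine functions. Cheeger \cite{Che99,Che12} showed that harmonic functions can play their part, and Hyde \cite{Hyde} recently obtained a full analogue of Dorronsoro's theorem on $\RCD(K,N)$ spaces. This paper gives a simpler proof of Hyde's results.

\subsection*{Main results}
Let $(X,d,\mu)$ be a \emph{PI space}, that is, a doubling metric measure space with a weak $(1,2)$-Poincar\'e inequality, and let $D$ be a Cheeger derivative on $X$. On an $\RCD$ space we take $D=\nabla$. Write $d_X\in(0,\infty]$ for the diameter, $\|\cdot\|$ for the norm of $L^2(X)$, $\|\cdot\|_E$ for that of $L^2(E)$, and $\langle u\rangle_E=\fint_Eu\,d\mu$. For $f\in L^2(X)$ and $B=B(x,r)$, the coefficients of \cite{Hyde} are
\begin{align*}
H_f(x,r)^2&=\inf_h\fint_B\frac{(f-h)^2}{r^2}\,d\mu,\\
H^{\osc}_f(x,r)^2&=\inf_h\fint_B\frac{(f-h)^2}{r^2}+\big(g_h-\langle g_h\rangle_B\big)^2\,d\mu,\\
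H^{\RCD}_f(x,r)^2&=\inf_h\fint_B\frac{(f-h)^2}{r^2}+r^2|\Hess h|_{\mathrm{HS}}^2\,d\mu .
\end{align*}
Here $h$ ranges over the functions harmonic in $B$, and $g_h$ is the minimal weak upper gradient. The third coefficient is defined on $\RCD$ spaces only. Put
\[
H(f)=\int_0^{d_X}\int_XH_f(x,r)^2\,d\mu(x)\,\frac{dr}{r},
\]
and define $H^{\osc}(f)$ and $H^{\RCD}(f)$ in the same way. The main theorem of \cite{Hyde} is the following.

\begin{thmx}\label{t:A}
Let $X$ be an $\RCD(K,N)$ space, $K\in\R$, $1<N<\infty$, with $d_X<\infty$ if $K<0$. A function $f\in L^2(X)$ belongs to $N^{1,2}(X)$ if and only if $H^{\osc}(f)<\infty$, and then
\begin{equation}\label{e:A}
\|\nabla f\|^2\sim H^{\osc}(f)\sim\Big\|\frac{f-\langle f\rangle_X}{d_X}\Big\|^2+H^{\osc}(f).
\end{equation}
The same holds with $H^{\RCD}$ in place of $H^{\osc}$. The constants depend only on $N$ if $K\ge0$, and only on $K$, $N$ and $d_X$ if $K<0$.
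\end{thmx}

The term containing $\langle f\rangle_X$ is read as zero when $d_X=\infty$. The statement in \cite{Hyde} compares the two ends of \eqref{e:A}. Our proof shows in addition that this term can be dropped. The next theorem is proved in \cite{Hyde} for the spaces of Theorem \ref{t:A}, but our argument needs no curvature bound.

\begin{thmx}\label{t:B}
Let $X$ be a complete PI space. A function $f\in L^2(X)$ belongs to $N^{1,2}(X)$ if and only if $H(f)<\infty$, and then
\[
\|Df\|^2\sim H(f)\sim\Big\|\frac{f-\langle f\rangle_X}{d_X}\Big\|^2+H(f).
\]
\end{thmx}

We also recover the local estimates of \cite{Hyde}.

\begin{thmx}\label{t:C}
Let $X$ be a PI space with dilation constant $A_{\mathrm{PI}}$, and let $A=15A_{\mathrm{PI}}$. For every $f\in N^{1,2}(X)$ and every ball $B=B(z,R)$,
\[
\Big\|\frac{f-\langle f\rangle_B}{R}\Big\|_B^2+\int_0^R\int_BH_f(x,r)^2\,d\mu(x)\,\frac{dr}{r}\lesssim\|Df\|_{AB}^2 .
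\]
On the spaces of Theorem \ref{t:A}, one may replace $H_f$ by $H_f^{\osc}$ or $H_f^{\RCD}$.
\end{thmx}

The constants in Theorems \ref{t:B} and \ref{t:C} depend only on the structural constants listed in Section \ref{s:prelim}. In $\R^n$ we have $H_f\le\Omega_f\lesssim H_f^{\RCD}$, the second inequality by two applications of the Poincar\'e inequality. So the case of Dorronsoro's theorem quoted above follows.

\subsection*{The method and earlier work}
Let $L\ge0$ be the Laplacian associated with $D$, and let $w_r=f-(I+r^2L)^{-1}f$. We show that, for a small fixed $\ve$ and all $r<d_X/4$,
\begin{equation}\label{e:idea}
\|w_{\ve r}\|^2\lesssim r^2\int_XH_f(x,r)^2\,d\mu(x)\lesssim\|w_r\|^2 .
\end{equation}
Each inequality comes from inserting one test function into the resolvent equation. The spectral theorem gives $\int_0^\infty\|w_r\|^2r^{-3}\,dr=\frac12\|Df\|^2$, and Theorem \ref{t:B} follows. Theorem \ref{t:A} needs one more step, the global Bochner inequality for the function $f-w_r$.

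The proof in \cite{Hyde} is the only earlier one that we know. For the upper bound it uses adjacent systems of Christ--David cubes, telescopes harmonic replacements across generations, and twice sorts the scales into good and bad ones. It also needs the Lipschitz regularity of harmonic functions and a local Bochner inequality. For the converse it glues harmonic functions with a partition of unity having bounded Laplacians, and applies a telescoping estimate for the heat flow. None of these steps is needed here. Cut-off functions with bounded Laplacian appear only for the variant $H^{\RCD}$.

The ingredients of our proof are classical. Harmonic replacement is used for quantitative differentiation in \cite{Che12,Hyde}. Regularising $f$ at the scale of the ball is the idea behind the heat flow approach of Hyt\"onen and Naor \cite{HN}, which Hyde adapted for his converse. One can read \eqref{e:idea} as an estimate for the $K$-functional of the pair $(L^2,\Dom L)$. Kounchev \cite{Kou} related such a functional, in the uniform norm on Euclidean domains, to a modulus of harmonicity defined by spherical means. Lemma \ref{l:spectral} is a form of the identity $(L^2,\Dom L)_{1/2,2}=\Dom L^{1/2}$, see \cite{LM}. The computation in Lemma \ref{l:cacc} is the Caccioppoli argument behind off-diagonal resolvent bounds, as in \cite{AHLMT}. Our contribution is the comparison \eqref{e:idea} and its use in this problem.

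\subsection*{Outline}
Section \ref{s:prelim} collects standard facts and three elementary lemmas. Sections \ref{s:upper} and \ref{s:osc} bound the coefficients by the gradient, and Section \ref{s:lower} proves the converse and concludes. A closing remark shows that Theorem \ref{t:A} fails on general PI spaces, which answers a question in \cite{Hyde}.

\section{Preliminaries}\label{s:prelim}

\subsection*{PI spaces}
We refer to \cite{BB,Sha} for the facts in this paragraph. Balls are open and have positive finite measure. The Newtonian space $N^{1,2}(X)$ is a Banach space which embeds densely in $L^2(X)$, and we identify it with its image. The functions vanishing quasi-everywhere outside a ball $B$ form a closed subspace $N_0^{1,2}(B)$. A PI space is connected, and if it is complete then its closed balls are compact.

A \emph{Cheeger derivative} \cite{Che99} is a linear map $u\mapsto Du$ from $N^{1,2}(X)$ to measurable fields with a pointwise inner product. It obeys the Leibniz rule, and $\kappa^{-1}g_u\le|Du|\le\kappa g_u$ almost everywhere for some constant $\kappa$. In particular $D$ is local, so it is also defined on locally Sobolev functions. The \emph{structural constants} are the doubling constant, the Poincar\'e constants and $\kappa$. (For Cheeger's construction, $\kappa$ is controlled by the others.) The constants in $\lesssim$ and $\sim$ depend only on these, and on any indicated subscript.

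By \cite[Theorem 5.1]{HK}, the Poincar\'e inequality improves to
\begin{equation}\label{e:PI}
\|u-\langle u\rangle_B\|_B\lesssim r\|Du\|_{\sigma B},\qquad\sigma=5A_{\mathrm{PI}},
\end{equation}
for $u\in N^{1,2}(X)$ and balls $B$ of radius $r$. If $d_X<\infty$, this gives
\begin{equation}\label{e:gap}
\|u-\langle u\rangle_X\|\lesssim d_X\|Du\|.
\end{equation}

A function $h\in N^{1,2}_{\mathrm{loc}}(B)$ is \emph{harmonic} in $B$ if $\int_B\langle Dh,D\zeta\rangle\,d\mu=0$ for all $\zeta\in N_0^{1,2}(B)$. We bound the coefficients pointwise by measurable functions, so their integrals may be read as either upper or lower integrals.

\begin{lem}\label{l:avg}
For $a,r>0$ and measurable $G\ge0$,
\[
\int_X\frac{1}{\mu(B(x,r))}\int_{B(x,ar)}G\,d\mu\,d\mu(x)\sim_a\int_XG\,d\mu .
\]
\end{lem}

\begin{proof}
By Tonelli's theorem, the left side is the integral of $G(y)$ against the weight $\int_{B(y,ar)}\mu(B(x,r))^{-1}d\mu(x)$. By doubling, $\mu(B(x,r))\sim_a\mu(B(y,ar))$ whenever $d(x,y)<ar$.
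\end{proof}

\begin{lem}\label{l:fried}
If $B=B(x,r)$ with $r<d_X/4$, then $\|\zeta\|\lesssim r\|D\zeta\|$ for all $\zeta\in N_0^{1,2}(B)$.
\end{lem}

\begin{proof}
By connectedness there is a point $y$ with $d(x,y)=2r$. The function $\zeta$ vanishes on $B(y,r)\subset3B$, and $\mu(3B)\lesssim\mu(B(y,r))$. Hence $\mu(3B)\langle\zeta\rangle_{3B}^2\lesssim\|\zeta-\langle\zeta\rangle_{3B}\|_{3B}^2$, and \eqref{e:PI} gives the claim.
\end{proof}

\subsection*{The resolvent}
The form $\E(u,v)=\int_X\langle Du,Dv\rangle\,d\mu$ on $N^{1,2}(X)$ is closed and densely defined in $L^2(X)$. It therefore comes from a self-adjoint operator $L\ge0$ with $\Dom L^{1/2}=N^{1,2}(X)$ and $\|L^{1/2}u\|=\|Du\|$. For $f\in L^2(X)$ and $t>0$, set
\[
u_t=(I+t^2L)^{-1}f\in\Dom L,\qquad w_t=f-u_t=t^2Lu_t .
\]
Then
\begin{equation}\label{e:res}
t^2\E(u_t,\zeta)=\int_Xw_t\zeta\,d\mu\qquad\text{for all }\zeta\in N^{1,2}(X).
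\end{equation}
The resolvent is a contraction commuting with $L^{1/2}$, so $\|Du_t\|\le\|Df\|$. Here and below, $\|Df\|=\infty$ if $f\notin N^{1,2}(X)$.

\begin{lem}\label{l:spectral}
For $f\in L^2(X)$ and $\ve>0$,
\[
\frac12\|Df\|^2=\int_0^\infty\|w_t\|^2\,\frac{dt}{t^3}\lesssim_\ve\int_0^{\ve d_X}\|w_t\|^2\,\frac{dt}{t^3}.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the spectral measure of $f$ for $L$, so that $\|Df\|^2=\int\lambda\,d\nu(\lambda)$. For $0<T<\infty$,
\[
\int_0^T\|w_t\|^2\,\frac{dt}{t^3}=\int\!\!\int_0^T\frac{t\lambda^2}{(1+t^2\lambda)^2}\,dt\,d\nu(\lambda)=\frac12\int\lambda\,\frac{T^2\lambda}{1+T^2\lambda}\,d\nu(\lambda).
\]
Letting $T\to\infty$ proves the identity, and the lemma if $d_X=\infty$. If $d_X<\infty$, then $L1=0$, and by \eqref{e:gap} every nonzero $\lambda$ in the spectrum satisfies $\lambda\gtrsim d_X^{-2}$. For such $\lambda$ and $T=\ve d_X$, we have $T^2\lambda/(1+T^2\lambda)\gtrsim_\ve1$.
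\end{proof}

\subsection*{RCD spaces}
Let $X$ be as in Theorem \ref{t:A}, and put $K_-=\max\{-K,0\}$. If $K\ge0$, we regard $X$ as an $\RCD(0,N)$ space and set $K_-d_X^2=0$. The space $X$ is a complete PI space, with constants depending only on the parameters allowed in Theorem \ref{t:A} \cite{Stu,Raj}. Lipschitz functions with bounded support are dense in $N^{1,2}(X)$, and $\nabla$ is a Cheeger derivative with $|\nabla u|=g_u$ \cite{AGS,Gig}. The operator $L$ is $-\Delta$. On such spaces, implicit constants may depend on all the allowed parameters.

We use the integrated Bochner inequality in its standard form.

\begin{thm}\label{t:bochner}
Every $u\in\Dom L$ has a Hessian in $L^2$, the function $|\nabla u|$ belongs to $N^{1,2}(X)$, and
\[
\big\|\nabla|\nabla u|\big\|^2\le\|\Hess u\|^2\le\|Lu\|^2+K_-\|\nabla u\|^2 .
\]
\end{thm}

The second inequality is \cite[Corollary 3.3.9]{Gig}, which builds on \cite{Sav}. The first is Kato's inequality for the vector field $\nabla u$, see \cite{DGP}. The Hessian is linear and local \cite[Section 3.3]{Gig}. So if $h\in\Dom L$ is harmonic in $B$, its Hessian agrees on $B$ with the one defined in \cite{Hyde} by localisation.

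\section{Bounding the $H$-coefficients}\label{s:upper}

In this section $X$ is a PI space and $f\in N^{1,2}(X)$. Our competitor in a ball of radius $r$ is the harmonic replacement of $u_r$.

\begin{lem}\label{l:replace}
Let $B=B(x,r)$ with $r<d_X/4$. There is $\phi\in N_0^{1,2}(B)$ such that $u_r-\phi$ is harmonic in $B$ and
\begin{equation}\label{e:phi}
\|\phi\|+r\|D\phi\|\lesssim\|w_r\|_B .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{l:fried}, $N_0^{1,2}(B)$ is a Hilbert space with inner product $\E$. So there is $\phi\in N_0^{1,2}(B)$ with $\E(\phi,\zeta)=\E(u_r,\zeta)$ for all $\zeta\in N_0^{1,2}(B)$. This says that $u_r-\phi$ is harmonic in $B$. Taking $\zeta=\phi$, and using \eqref{e:res} and Lemma \ref{l:fried}, we get
\[
r^2\|D\phi\|^2=\int_Bw_r\phi\,d\mu\lesssim\|w_r\|_B\cdot r\|D\phi\|.
\]
This bounds $r\|D\phi\|$, and Lemma \ref{l:fried} then bounds $\|\phi\|$.
\end{proof}

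\begin{prop}\label{p:upper}
We have $\displaystyle\int_0^\infty\int_XH_f(x,r)^2\,d\mu(x)\,\frac{dr}{r}\lesssim\|Df\|^2$.
\end{prop}

\begin{proof}
Let $r<d_X/4$ and $h=u_r-\phi$. Since $f-h=w_r+\phi$, \eqref{e:phi} gives
\begin{equation}\label{e:first}
H_f(x,r)^2\le\fint_{B(x,r)}\frac{(f-h)^2}{r^2}\,d\mu\lesssim r^{-2}\fint_{B(x,r)}w_r^2\,d\mu .
\end{equation}
By Lemma \ref{l:avg}, $\int_XH_f(x,r)^2\,d\mu\lesssim r^{-2}\|w_r\|^2$. By Lemma \ref{l:spectral}, these scales contribute at most a multiple of $\|Df\|^2$.

If $d_X<\infty$, we use the constant competitor $h=\langle f\rangle_X$ for all $r\ge d_X/8$. By Lemma \ref{l:avg} and \eqref{e:gap},
\begin{equation}\label{e:large}
\int_{d_X/8}^\infty\int_XH_f(x,r)^2\,d\mu\,\frac{dr}{r}\lesssim\|f-\langle f\rangle_X\|^2\int_{d_X/8}^\infty\frac{dr}{r^3}\lesssim\|Df\|^2 .
\end{equation}
\end{proof}

Constants have zero gradient and Hessian, so \eqref{e:large} also holds for $H_f^{\osc}$ and $H_f^{\RCD}$.

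\section{Bounding the oscillatory coefficients in $\RCD$ spaces}\label{s:osc}

\begin{prop}\label{p:osc}
On the spaces of Theorem \ref{t:A}, Proposition \ref{p:upper} holds with $H_f^{\osc}$ or $H_f^{\RCD}$ in place of $H_f$.
\end{prop}

By \eqref{e:large}, only the scales below $d_X/8$ need attention. Since $Lu_r=r^{-2}w_r$ and $\|\nabla u_r\|\le\|\nabla f\|$, Theorem \ref{t:bochner} gives
\[
r^2\|\Hess u_r\|^2\le r^{-2}\|w_r\|^2+K_-r^2\|\nabla f\|^2 .
\]
Hence, by Lemma \ref{l:spectral},
\begin{equation}\label{e:sum}
\int_0^{d_X/4}\Big(r^{-2}\|w_r\|^2+r^2\|\Hess u_r\|^2\Big)\frac{dr}{r}\le(1+K_-d_X^2)\|\nabla f\|^2 .
\end{equation}
Fix $B=B(x,r)$ with $r<d_X/4$, and let $\phi$ be given by Lemma \ref{l:replace}.

\begin{proof}[Proof for $H^{\osc}_f$]
Take $h=u_r-\phi$ again, so that $\big|g_h-|\nabla u_r|\big|\le|\nabla\phi|$. The mean is the best constant approximation in $L^2(B)$. Applying \eqref{e:PI} to $|\nabla u_r|$, we obtain
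\[
\|g_h-\langle g_h\rangle_B\|_B\le\big\|g_h-\langle|\nabla u_r|\rangle_B\big\|_B\lesssim\|\nabla\phi\|+r\big\|\nabla|\nabla u_r|\big\|_{\sigma B}.
\]
With \eqref{e:phi} and \eqref{e:first}, this yields
\[
\mu(B)H_f^{\osc}(x,r)^2\lesssim r^{-2}\|w_r\|_B^2+r^2\big\|\nabla|\nabla u_r|\big\|_{\sigma B}^2 .
\]
By Lemma \ref{l:avg} and Theorem \ref{t:bochner}, $\int_XH_f^{\osc}(x,r)^2\,d\mu$ is at most a multiple of the bracket in \eqref{e:sum}. Now integrate in $r$.
\end{proof}

The next argument is needed only for the Hessian variant.

\begin{proof}[Proof for $H^{\RCD}_f$]
By \cite[Lemma 3.1]{MN}, there is a Lipschitz function $\psi\in\Dom L$, supported in $B$, with $0\le\psi\le1$, $\psi=1$ on $\frac12B$, and $r|\nabla\psi|+r^2|L\psi|\lesssim1$. (For $K\ge0$, rescaling shows that the constant depends only on $N$.) Let $\zeta$ be Lipschitz with bounded support. The Leibniz rule gives
\[
\E(\psi\phi,\zeta)=\E(\phi,\psi\zeta)+\E(\psi,\phi\zeta)-2\int_X\zeta\langle\nabla\phi,\nabla\psi\rangle\,d\mu .
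\]
Since $\psi\zeta\in N_0^{1,2}(B)$, we have $\E(\phi,\psi\zeta)=\E(u_r,\psi\zeta)=r^{-2}\int w_r\psi\zeta\,d\mu$. Such $\zeta$ are dense, so $\psi\phi\in\Dom L$ and
\[
L(\psi\phi)=r^{-2}\psi w_r+\phi L\psi-2\langle\nabla\phi,\nabla\psi\rangle .
\]
By \eqref{e:phi}, $r^2\|L(\psi\phi)\|+r\|\nabla(\psi\phi)\|\lesssim\|w_r\|_B$. Theorem \ref{t:bochner} and the bound $K_-r^2\lesssim1$ then give $r^2\|\Hess(\psi\phi)\|\lesssim\|w_r\|_B$.

The function $h=u_r-\psi\phi\in\Dom L$ equals $u_r-\phi$ on $\frac12B$, so it is harmonic there. Using it as a competitor,
\[
\mu(B)H_f^{\RCD}(x,r/2)^2\lesssim r^{-2}\|w_r\|_B^2+r^2\|\Hess u_r\|_B^2 .
\]
Lemma \ref{l:avg} and \eqref{e:sum} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
The first term is bounded by \eqref{e:PI}. For the second, let $0\le\eta\le1$ be $R^{-1}$-Lipschitz, equal to $1$ on $2B$ and to $0$ outside $3B$. Put $F=\eta(f-\langle f\rangle_{3B})\in N^{1,2}(X)$. The Leibniz rule and \eqref{e:PI} give $\|DF\|\lesssim\|Df\|_{3\sigma B}$. If $x\in B$ and $r<R$, then $f-F$ is constant on $B(x,r)$, so $f$ and $F$ have the same coefficients at $(x,r)$. Apply Proposition \ref{p:upper} or Proposition \ref{p:osc} to $F$.
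\end{proof}

\section{Bounding the gradient}\label{s:lower}

In this section $X$ is a complete PI space and $f\in L^2(X)$. We show that if $f$ is close to a harmonic function on a ball, then the resolvent at a smaller scale changes $f$ very little there.

\begin{lem}\label{l:cacc}
Let $B=B(x,r)$ and $0<\ve\le1$. With a constant independent of $\ve$,
\[
\|w_{\ve r}\|_{\frac12B}^2\lesssim r^2\mu(B)H_f(x,r)^2+\ve^2\|w_{\ve r}\|_B^2 .
\]
\end{lem}

\begin{proof}
Write $t=\ve r$, $u=u_t$ and $w=w_t$. Let $h\in L^2(B)$ be harmonic in $B$, and put $v=u-h$, so that $f-h=w+v$. Let $0\le\eta\le1$ be $(4/r)$-Lipschitz, equal to $1$ on $\frac12B$ and to $0$ outside $\frac34B$. Its support is a compact subset of $B$, so $\eta^2v\in N_0^{1,2}(B)$. By the Leibniz rule,
\[
\langle Dv,D(\eta^2v)\rangle=|\eta Dv+vD\eta|^2-v^2|D\eta|^2\ge-16\kappa^2r^{-2}v^2 .
\]
Test \eqref{e:res} with $\eta^2v$. As $h$ is harmonic, we may replace $Du$ by $Dv$, and so
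\[
\int_B\eta^2vw\,d\mu=t^2\int_B\langle Dv,D(\eta^2v)\rangle\,d\mu\ge-16\kappa^2\ve^2\|v\|_B^2 .
\]
Since $w^2\le(f-h)^2-2vw$, it follows that
\[
\|w\|_{\frac12B}^2\le\int_B\eta^2w^2\,d\mu\le\|f-h\|_B^2+32\kappa^2\ve^2\|v\|_B^2 .
\]
Finally, use $v^2\le2(f-h)^2+2w^2$ and take the infimum over $h$.
\end{proof}

\begin{prop}\label{p:lower}
We have $\|Df\|^2\lesssim H(f)$. In particular, $f\in N^{1,2}(X)$ if $H(f)<\infty$.
\end{prop}

\begin{proof}
Divide the inequality of Lemma \ref{l:cacc} by $\mu(B(x,r))$ and integrate in $x$. By Lemma \ref{l:avg},
\[
\|w_{\ve r}\|^2\le Cr^2\int_XH_f(x,r)^2\,d\mu(x)+C\ve^2\|w_{\ve r}\|^2
\]
for a structural constant $C\ge1$. Fix $\ve=(2C)^{-1/2}$. The last term is finite because $f\in L^2(X)$, so it can be absorbed on the left. Integrating against $dr/r^3$ over $(0,d_X)$ gives
\[
\ve^2\int_0^{\ve d_X}\|w_t\|^2\,\frac{dt}{t^3}\le2C\,H(f),
\]
and Lemma \ref{l:spectral} completes the proof.
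\end{proof}

\begin{proof}[Proof of Theorems \ref{t:A} and \ref{t:B}]
Propositions \ref{p:upper} and \ref{p:lower} give $\|Df\|^2\sim H(f)$ in $[0,\infty]$. On the spaces of Theorem \ref{t:A}, the trivial bound $H_f\le H_f^{\osc}$ and Propositions \ref{p:lower} and \ref{p:osc} give
\[
\|\nabla f\|^2\lesssim H(f)\le H^{\osc}(f)\lesssim\|\nabla f\|^2,
\]
and likewise for $H^{\RCD}$. By \eqref{e:gap}, adding $d_X^{-2}\|f-\langle f\rangle_X\|^2$ preserves these comparisons.
\end{proof}

\begin{rem}
In contrast with Theorem \ref{t:B}, Theorem \ref{t:A} fails on some complete PI spaces. Let $X=\R$ with the usual distance, $Du=u'$ and $d\mu=dx/G$, where
\[
G(x)=2+\sum_{k\ge1}2^{-k}\cos(2\pi n_kx)\in[1,3],\qquad n_k=2^{4^k}.
\]
Let $f$ be Lipschitz and compactly supported, with $f'=G$ on $[-1,2]$. For $x\in[0,1]$ and $r<1$, the harmonic functions on $B(x,r)$ are $h=cf+b$ with $b,c\in\R$, and $g_h=|c|G$. Let $V(x,r)\le1$ be the variance of $G$ on this ball. Since $f'\ge1$ there,
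\[
H_f^{\osc}(x,r)^2\gtrsim\inf_c\big((1-c)^2+c^2V(x,r)\big)\gtrsim V(x,r).
\]
Now $V(x,r)\sim\fint_{-r}^r\fint_{-r}^r|G(x+y)-G(x+z)|^2\,dy\,dz$, so Parseval's identity gives $\int_0^1V(x,r)\,dx\gtrsim\sum_{n_k\ge1/r}4^{-k}$. Hence $H^{\osc}(f)\gtrsim\sum_k4^{-k}\log n_k=\infty$, although $f\in N^{1,2}(X)$.
\end{rem}

\end{document}
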